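# Lovász's Rank Test Works Approximately with O(log log m) Random Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász's algorithm finds the matching number of a general graph by substituting random numbers into its Tutte matrix and computing the rank. We show that, if an error of $\varepsilon m$ is allowed for a graph with $m$ edges, then it suffices to try a fixed list of $(\log m)^{O_\varepsilon(1)}$ small integer substitutions. The same list works for linear matroid parity and, with the error measured appropriately, for every symbolic matrix in characteristic zero. We also show that $\Omega(\log m)$ substitutions are necessary for symbolic matrices, so the optimal seed length is $\Theta_\varepsilon(\log\log m)$.

The proof replaces isolation by a scaling argument, which shows that sign vectors with small pairwise correlations make linear progress in rank. The result is approximate, and it does not decide whether matching in general graphs is in NC.

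## 1 Introduction

The matching problem is a standard test case for the role of randomness in parallel computation. The *Tutte matrix* of a graph has one variable $x_e$ for each edge $e=uv$ with $u<v$. This variable appears as $x_e$ in position $(u,v)$ and as $-x_e$ in position $(v,u)$. The rank of the matrix is twice the size $\nu$ of a maximum matching [Tut47, Lov79]. Lovász [Lov79] observed that a random substitution preserves this rank, and Mulmuley, Vazirani and Vazirani [MVV87] used their Isolation Lemma to also find a matching.

To remove the randomness, one looks for a short list of substitutions, independent of the graph, one of which preserves the rank. Lists of quasi-polynomial size were constructed by Fenner, Gurjar and Thierauf [FGT16] for bipartite graphs, by Gurjar and Thierauf [GT17] for linear matroid intersection, and by Svensson and Tarnawski [ST17] for general graphs. Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf [CGG+26] placed bipartite matching in NC (see also [KS26]). They substitute matrices for the variables, which computes the *noncommutative* rank. For a Tutte matrix this gives the fractional matching number, and so it misses the obstructions caused by odd sets.

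The main question left by these works is whether matching in general graphs is in NC. We fall short of answering it. What we determine is how much randomness is needed to recover the ordinary rank up to a small linear error.

A *symbolic matrix* over a field is a matrix of the form
$$A(x)=A_0+x_1A_1+\dots+x_mA_m .$$
Its rank, written $\operatorname{rank}A$, is taken over the field of rational functions in $x$. We define its *weight* to be
$$r(A)=\sum_{e=1}^m\operatorname{rank}A_e .$$
The weight is at most the number of occurrences of variables in $A$, and a Tutte matrix has weight $2m$. Our main result is the following.

**Theorem 1.1.** *For all $0<\varepsilon<1$ and $m\ge4$ there is an explicit set $H\subseteq\mathbb Z^m$ of size $(\log m)^{2^{O(1/\varepsilon)}}$, with coordinates of absolute value $2^{O(1/\varepsilon)}$, that has the following property. For every symbolic matrix $A$ in $m$ variables over a field of characteristic zero, some $h\in H$ satisfies*
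$$\operatorname{rank}A(h)\ \ge\ \operatorname{rank}A-\varepsilon\, r(A).$$

For fixed $\varepsilon$, a point of $H$ is thus specified by $O(\log\log m)$ bits. This is optimal up to the constant factor, even for linear matroid intersection and even if arbitrary coordinates are allowed.

**Theorem 1.2.** *Let $H$ be a set of $N\ge1$ points in $\mathbb F^m$, where $\mathbb F$ is any field and $m\ge 2(N+1)4^N$. Then there is a symbolic matrix with $\operatorname{rank}A_e\le1$ for all $e$ that has rank at least $m/10$ but equals the zero matrix at every point of $H$.*

In *linear matroid parity* we are given $m$ pairs of vectors $(u_e,v_e)$, and we want as many pairs as possible whose union is linearly independent. The optimum is half the rank of $\sum_e x_e(u_ev_e^{\mathsf T}-v_eu_e^{\mathsf T})$ [Lov79], a matrix of weight at most $2m$. Matching is the case of standard basis vectors.

**Corollary 1.3.** *For fixed $\varepsilon$, the optimum of a rational linear matroid parity instance with $m$ pairs can be found to within $\varepsilon m$ by $(\log m)^{O(1)}$ nonadaptive rank computations. There is also an $\mathsf{NC}^2$ algorithm that finds the rank of any rational symbolic matrix $A$ to within $O(r(A)/\log\log m)$.*

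For graphs, such approximations of $\nu$ are also available by combinatorial methods. The point of Theorem 1.1 is that one very short list serves all instances, including those for which no exact deterministic polynomial-time algorithm is known. An example is the generic rigidity matrix of a graph in three dimensions, whose weight is at most six times its number of edges.

### 1.1 Approximating the rank by local search

The closest earlier work is that of Bläser, Jindal and Pandey [BJP18], later extended in [BBJP19]. For every fixed $\varepsilon$, they compute a point that attains a $1-\varepsilon$ fraction of the rank of any symbolic matrix in polynomial time. Their guarantee is multiplicative, so it is stronger than ours when the weight is much larger than the rank.

They show that a point which is far from optimal can be improved by changing $O(1/\varepsilon)$ coordinates. This parallels the fact that a matching which is far from maximum has a short augmenting path [HK73]. Their algorithm tries all such changes, applies one that works, and repeats. It is adaptive, and each step is only guaranteed to gain one unit of rank.

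### 1.2 Challenges of short lists

A list of $N$ points satisfies a nontrivial linear relation on any $N+1$ coordinates. When $N$ is polylogarithmic, the matrix can therefore hide any particular improvement from the entire list. This rules out the usual argument, in which one finds polynomially many conditions and satisfies them all. We have to show that a constant fraction of the improvements survive, and that they are linearly independent of each other.

A second difficulty comes from cancellations. The Tutte matrix of a triangle has rank $2$ and noncommutative rank $3$. Scaling methods, which we use, naturally see only the noncommutative rank. On their own, they give only a constant-factor approximation.

### 1.3 Our approach

**One sign vector.** Let $A_0=0$, and write $A(x)=UD(x)V^*$ with $D(x)$ diagonal. Let $P$ and $Q$ be the orthogonal projections onto the row spaces of $U$ and $V$. For a sign vector $a$, the rank of $A(a)$ is at least $\operatorname{tr}(PD(a)QD(a))$.

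This lower bound is a quadratic form in $a$ whose coefficients have total absolute value at most $\operatorname{rank}A$. Small pairwise correlations are therefore enough to control its average. We choose the factorization so that $P$ and $Q$ have nearly the same diagonal blocks, which makes the average large.

Scaling of this kind goes back to Forster [For02] and Gurvits [Gur04]. It was used to prove rank bounds in [BDWY11, DGOS18]. Lubotzky and Zelmanov [LZ08] similarly deduced statements about dimension from Frobenius norms of projections.

**Short augmentations.** To get past a constant factor, we expand the Schur complement around the current point. If the rank can still grow by $\varepsilon r(A)$, then some term of order $O(1/\varepsilon)$ has rank linear in $r(A)$. This is a version of the observation of [BJP18] that supplies many improvements at once.

**Polarization.** The term in question is a polynomial matrix with commutative cancellations. We polarize it, so that it becomes linear in each of several groups of variables, and then fix the groups one at a time. We scale afresh for each group. In this way scaling is only ever applied to linear matrices, where losing a constant factor is harmless.

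### 1.4 Future work

For Tutte matrices, an explicit list of polynomial size with $\varepsilon<1/(2m)$ would put the decision version of matching in NC. Our proof makes no use of skew-symmetry, and such a result will probably need it. Indeed, reducing the exponent in Theorem 1.1 to $\operatorname{polylog}(1/\varepsilon)$ for all symbolic matrices would give quasi-polynomial hitting sets for arithmetic formulas [Val79]. We also do not know whether the theorem holds in positive characteristic.

### 1.5 Outline

Section 2 fixes notation and defines our sign vectors. Section 3 contains the scaling argument. In Section 4 we state the key progress theorem and derive Theorem 1.1 and Corollary 1.3 from it. Section 5 proves the key theorem, and Section 6 proves Theorem 1.2.

## 2 Preliminaries

Until Section 6, all fields have characteristic zero. Logarithms of $m$ are to base two.

The rank of a matrix over an integral domain is its rank over the fraction field. Extending the field does not change the rank, and substituting values for indeterminates cannot increase it. We call a symbolic matrix *homogeneous* if $A_0=0$. Multiplying by constant matrices or passing to a submatrix does not increase the weight.

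**Fact 2.1.** *Let $M$ and $N$ be $n\times n$ matrices.*

*(a) If their entries lie in a field $K$, then $\det(M+tN)$ has degree at most $\operatorname{rank}N$ in $t$.*

*(b) If their entries lie in $K[[t]]$ and $\operatorname{rank}M\le s\le n$, then $\det(M+t^cN)$ is divisible by $t^{c(n-s)}$.*

Both parts follow by expanding the determinant multilinearly in its columns. A term vanishes if it takes more columns from one matrix than the rank of that matrix.

### 2.1 Sign vectors

We use the following small-bias construction [NN93, AGHP92].

**Lemma 2.2.** *For $0<\beta<1$ there is an explicit list $\mathcal C_\beta$ of at most $(2\lceil\log m\rceil/\beta)^2$ vectors in $\{-1,1\}^m$ such that $|\mathbb E_{a\in\mathcal C_\beta}[a_ea_f]|\le\beta$ for all $e\ne f$.*

*Proof.* Put $\ell=\lceil\log m\rceil$, and let $q$ be the least power of two with $q\ge\ell/\beta$. Assign to the indices $e$ distinct polynomials $p_e$ over $\mathbb F_2$ of degree less than $\ell$. Identify $\mathbb F_q$ with $\mathbb F_2^{\log q}$. For each $(u,v)\in\mathbb F_q^2$, include the vector with coordinates $a_e=(-1)^{\langle p_e(u),v\rangle}$. Then $\mathbb E[a_ea_f]=\Pr_u[p_e(u)=p_f(u)]\le \ell/q\le\beta$. ∎

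For a sequence $\mathbf a=(a^1,\dots,a^k)$ of vectors, we write
$$\widehat{\mathbf a}=z_1a^1+\dots+z_ka^k$$
for its *generic combination*, where the $z_i$ are fresh indeterminates. The generic combination of the empty sequence is $0$.

**Fact 2.3.** *Let $M(y)$ be a matrix of polynomials. If $b$ is a linear combination of $\mathbf a$ with coefficients in any extension field, then $\operatorname{rank}M(b)\le\operatorname{rank}M(\widehat{\mathbf a})$.*

### 2.2 Expanding around a point

Let $A$ be a symbolic matrix over $K$, let $b\in K^m$, and put $\sigma=\operatorname{rank}A(b)$. After multiplying by invertible matrices over $K$, we may write
$$A(b)=\begin{pmatrix}I_\sigma&0\\0&0\end{pmatrix},\qquad Y=\sum_e y_eA_e=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix}.$$
The Schur complement of the upper left block of $A(b+ty)=A(b)+tY$ is
$$S(t,y)=tY_{22}-t^2Y_{21}(I+tY_{11})^{-1}Y_{12}=\sum_{j\ge1}(-1)^{j-1}t^jS_j(y).$$
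Here $S_1=Y_{22}$, and $S_j=Y_{21}Y_{11}^{j-2}Y_{12}$ for $j\ge2$. Equivalently,
$$S_j(y)=X\,(YG)^{j-1}\,Y\,Z, \tag{1}$$
where $G=A(b)^{\mathsf T}$, and $X$ and $Z$ select the second block of rows and of columns. For every $y$ over an extension of $K$, and an indeterminate $t$,
$$\operatorname{rank}A(b+ty)=\sigma+\operatorname{rank}S(t,y). \tag{2}$$

## 3 Balanced factorizations and sign vectors

In this section we show that a few sign vectors recover a constant fraction of the rank of a homogeneous symbolic matrix. We begin with the choice of factorization.

Let $B(x)=\sum_e x_eB_e$ be a complex $\rho\times\rho$ matrix whose determinant is not the zero polynomial. Put $r_e=\operatorname{rank}B_e$ and $r=\sum_e r_e$. A *factorization* of $B$ is a choice of $\rho\times r_e$ matrices $U_e,V_e$ with $B_e=U_eV_e^*$ for every $e$.

Concatenating these matrices gives $\rho\times r$ matrices $U$ and $V$ with $B(x)=UD(x)V^*$. Here $D(x)$ is block diagonal with blocks $x_eI_{r_e}$. Both $U$ and $V$ have rank $\rho$, so
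$$\tilde U=(UU^*)^{-1/2}U\qquad\text{and}\qquad \tilde V=(VV^*)^{-1/2}V$$
have orthonormal rows. Let $P=\tilde U^*\tilde U$ and $Q=\tilde V^*\tilde V$. These are orthogonal projections of rank $\rho$, and we denote their $r_e\times r_f$ blocks by $P_{ef}$ and $Q_{ef}$.

**Lemma 3.1.** *For every $\eta>0$ there is a factorization with $\sum_e\|P_{ee}-Q_{ee}\|_F^2\le\eta^2$.*

*Proof.* Consider the function
$$\Phi(U,V)=\ln\det(UU^*)+\ln\det(VV^*).$$
By homogeneity, there is a point $x^0$ with $\det B(x^0)\neq0$ and $|x^0_e|\le1$ for all $e$. The matrix $\tilde UD(x^0)\tilde V^*$ has operator norm at most $1$. Hence $|\det B(x^0)|^2\le e^{\Phi(U,V)}$ for every factorization, and $\Phi$ is bounded below. Choose a factorization whose value is within $\eta^2/4$ of the infimum.

Let $\Delta$ be the Hermitian block diagonal matrix with blocks $Q_{ee}-P_{ee}$. For every real $s$, the matrices $U_s=Ue^{s\Delta/2}$ and $V_s=Ve^{-s\Delta/2}$ form a factorization. Let $P_s$ be the projection corresponding to $U_s$, and put $\varphi(s)=\ln\det(Ue^{s\Delta}U^*)$. Then
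$$\varphi'(s)=\operatorname{tr}(P_s\Delta),\qquad \varphi''(s)=\|P_s\Delta\|_F^2-\|P_s\Delta P_s\|_F^2\le\|\Delta\|_F^2 .$$
The same computation applies to $V$, with $-\Delta$ in place of $\Delta$. Since $\operatorname{tr}((P-Q)\Delta)=-\|\Delta\|_F^2$, we obtain
$$\Phi(U_s,V_s)\le\Phi(U,V)-s\|\Delta\|_F^2+s^2\|\Delta\|_F^2 .$$
At $s=1/2$ the value drops by at least $\|\Delta\|_F^2/4$. By our choice of factorization, $\|\Delta\|_F\le\eta$. ∎

**Lemma 3.2.** *Let $B$ be a homogeneous symbolic matrix of rank $\rho>0$ and weight at most $R$. Then some $a\in\mathcal C_\beta$ satisfies*
$$\operatorname{rank}B(a)\ge\rho\,(\rho/R-\beta).$$

*Proof.* The coefficients of $B$ generate a finitely generated field of characteristic zero. Such a field embeds in $\mathbb C$, so we may assume that $B$ is complex. We may also pass to a nonsingular $\rho\times\rho$ submatrix, whose weight is some $r\le R$. Take the factorization given by Lemma 3.1.

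For a sign vector $a$, all singular values of $\tilde UD(a)\tilde V^*$ are at most $1$. Therefore
$$\operatorname{rank}B(a)\ \ge\ \|\tilde UD(a)\tilde V^*\|_F^2=\operatorname{tr}\big(PD(a)QD(a)\big)=\sum_{e,f}a_ea_f\operatorname{tr}(P_{fe}Q_{ef}).$$

The terms with $e=f$ do not depend on $a$. The blocks $P_{ee}$ have total dimension $r$ and total trace $\rho$, so $\sum_e\|P_{ee}\|_F^2\ge\rho^2/r$. Using also $\|P\|_F=\sqrt\rho$, we get
$$\sum_e\operatorname{tr}(P_{ee}Q_{ee})\ \ge\ \sum_e\|P_{ee}\|_F^2-\eta\sqrt\rho\ \ge\ \rho^2/R-\eta\sqrt\rho .$$

For the remaining terms, the Cauchy–Schwarz inequality gives
$$\sum_{e\ne f}|\operatorname{tr}(P_{fe}Q_{ef})|\le\|P\|_F\|Q\|_F=\rho .$$
Averaging over $\mathcal C_\beta$, we conclude that
$$\mathbb E\operatorname{rank}B(a)\ge\rho^2/R-\eta\sqrt\rho-\beta\rho.$$
The left-hand side does not depend on the factorization, so we may let $\eta$ tend to zero. ∎

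Lemma 3.2 squares the ratio of rank to weight. We can reduce this loss to a constant factor by applying the lemma several times.

**Lemma 3.3.** *Let $B$ be a homogeneous symbolic matrix of weight at most $R$ and rank $\rho\ge\theta R>0$, and let $\beta\le\theta/6$. Then there is a sequence $\mathbf a$ of at most $\lceil6/\theta\rceil$ vectors from $\mathcal C_\beta$ with $\operatorname{rank}B(\widehat{\mathbf a})\ge\rho/3$.*

*Proof.* We start from the empty sequence and extend it one vector at a time. Suppose that $\sigma=\operatorname{rank}B(\widehat{\mathbf a})<\rho/3$. Expand $B$ around $b=\widehat{\mathbf a}$ as in Section 2.2, over a field containing the indeterminates of $b$.

The matrix $S_1(y)$ arises from $B(y)$ by deleting $\sigma$ rows and $\sigma$ columns. It therefore has rank at least $\rho-2\sigma>\rho/3$ and weight at most $R$. By Lemma 3.2, some $a\in\mathcal C_\beta$ satisfies
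$$\operatorname{rank}S_1(a)\ge\frac\rho3\Big(\frac\theta3-\frac\theta6\Big)=\frac{\rho\theta}{18}.$$
The series $S(t,a)/t$ has constant term $S_1(a)$, so $\operatorname{rank}S(t,a)\ge\operatorname{rank}S_1(a)$. By (2), appending $a$ raises the rank by at least $\rho\theta/18$. Hence we reach $\rho/3$ within $\lceil6/\theta\rceil$ steps. ∎

## 4 The gap and the main theorem

Fix $0<\varepsilon<1$ and a symbolic matrix $A$ of weight $r$. We assume $r>0$, since otherwise $A$ is constant. Our parameters are
$$L=\lceil2/\varepsilon\rceil,\qquad \theta=\frac{\varepsilon}{2L\cdot6^L},\qquad \gamma=\frac{\theta}{L+1},$$
and our list of sign vectors is $\mathcal C=\mathcal C_{\theta/6}$. We measure progress as follows.

**Definition 4.1.** The *gap* of a sequence $\mathbf a$ of vectors is $\operatorname{rank}A-\operatorname{rank}A(\widehat{\mathbf a})$.

The empty sequence has gap at most $r$, because $\operatorname{rank}A\le\operatorname{rank}A_0+r$. By Fact 2.3, appending vectors never increases the gap. The following key theorem is proved in Section 5.

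**Theorem 4.2.** *If a sequence has gap at least $\varepsilon r$, then its gap can be decreased by at least $\gamma r$ by appending at most $L\lceil6/\theta\rceil$ vectors from $\mathcal C$.*

Once the gap is small, it remains to replace the indeterminates $z_i$ by small integers.

**Lemma 4.3.** *For every sequence $\mathbf a=(a^1,\dots,a^k)$ and every integer $N\ge1$, there are $c_1,\dots,c_k\in\{1,\dots,N\}$ such that*
$$\operatorname{rank}A\Big(\sum_i c_ia^i\Big)\ge\operatorname{rank}A(\widehat{\mathbf a})-kr/N .$$

*Proof.* We fix the $z_i$ one at a time. At step $i$, take a largest nonsingular submatrix of the current matrix. View its determinant as a polynomial in $z_i$ over the field generated by the remaining indeterminates.

The coefficient of $z_i$ in the full matrix is $\sum_e a^i_eA_e$, which has rank at most $r$. By Fact 2.1(a), the determinant has degree at most $r$. It therefore vanishes to order at most $r/N$ at some $c_i\in\{1,\dots,N\}$. By Fact 2.1(b) with $t=z_i-c_i$, substituting this value lowers the rank by at most $r/N$. ∎

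*Proof of Theorem 1.1.* Put
$$k=\lceil1/\gamma\rceil\cdot L\lceil6/\theta\rceil=2^{O(1/\varepsilon)},\qquad N=\lceil k/\varepsilon\rceil,$$
and define
$$H=\Big\{\sum_{i=1}^k c_ia^i\ :\ a^i\in\mathcal C,\ c_i\in\{1,\dots,N\}\Big\}.$$
This set depends only on $m$ and $\varepsilon$. Its size is at most $(N|\mathcal C|)^k=(\log m)^{2^{O(1/\varepsilon)}}$, and its coordinates have absolute value at most $kN$.

Starting from the empty sequence, apply Theorem 4.2 until the gap is less than $\varepsilon r$. This takes at most $\lceil1/\gamma\rceil$ applications. Pad the resulting sequence to length $k$ with arbitrary vectors from $\mathcal C$. Lemma 4.3 then gives $h\in H$ with $\operatorname{rank}A(h)\ge\operatorname{rank}A-2\varepsilon r$. Running the construction with $\varepsilon/2$ proves the theorem. ∎

*Proof of Corollary 1.3.* Compute $\operatorname{rank}A(h)$ for every $h\in H$ and take the maximum. This never exceeds $\operatorname{rank}A$, so the first claim follows from Theorem 1.1.

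For the second claim, take $\varepsilon=C/\log\log m$ with a sufficiently large constant $C$. Then $k\le\sqrt{\log m}$ and $|H|=m^{o(1)}$. The points of $H$ can be listed in logarithmic space, and the rank of a rational matrix can be computed in $\mathsf{NC}^2$ [Mul87]. ∎

## 5 Proof of the key Theorem 4.2: closing the gap

Let $\mathbf a$ have gap $g\ge\varepsilon r$. Throughout this section, $K$ is a field containing the coefficients of $A$ and the indeterminates of $b=\widehat{\mathbf a}$. The matrices $S$ and $S_j$ come from expanding $A$ around $b$.

We first find a term $S_j$ of low order and large rank. We then preserve a constant fraction of its rank using sign vectors. Finally, we show that the other terms cannot cancel this gain.

### 5.1 A low-order term of large rank

**Lemma 5.1.** *For a vector $y$ of indeterminates, there is $j\le L$ with $\operatorname{rank}S_j(y)\ge\varepsilon r/(2L)$.*

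*Proof.* The coordinates of $b+ty$ are algebraically independent over $K$. By (2), the matrix $S(t,y)$ therefore has rank $g$. Let $\delta(t)$ be one of its nonzero $g\times g$ minors.

The product $\delta(t)\det(I+tY_{11})$ is a minor of $A(b)+tY$. By Fact 2.1(a), it is a nonzero polynomial in $t$ of degree at most $\operatorname{rank}Y\le r$. Hence $\delta(t)$ vanishes at $t=0$ to order at most $r$.

Let $s=\sum_{j\le L}\operatorname{rank}S_j(y)$. We claim that $s\ge g/2$, and to show this we may assume $s\le g$. The part of $S(t,y)$ of order at most $L$ has rank at most $s$, and the remainder is divisible by $t^{L+1}$. By Fact 2.1(b), $\delta(t)$ is divisible by $t^{(L+1)(g-s)}$. Thus
$$g-s\le\frac r{L+1}\le\frac{\varepsilon r}2\le\frac g2 .$$
This proves the claim, and so one of the $L$ summands of $s$ is at least $\varepsilon r/(2L)$. ∎

### 5.2 Fixing one group of variables at a time

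**Lemma 5.2.** *Let $j$ be as in Lemma 5.1. There is a sequence $\mathbf c$ of at most $L\lceil6/\theta\rceil$ vectors from $\mathcal C$ with $\operatorname{rank}S_j(\widehat{\mathbf c})\ge\theta r$.*

*Proof.* Take $j$ vectors $y^1,\dots,y^j$ of indeterminates and put $Y^i=\sum_e y^i_eA_e$. Following (1), define
$$T(y^1,\dots,y^j)=\sum_{\pi}X\,Y^{\pi(1)}\,G\,Y^{\pi(2)}\,G\cdots G\,Y^{\pi(j)}\,Z ,$$
where $\pi$ ranges over the permutations of $\{1,\dots,j\}$. We use three properties of $T$.

(i) We have $T(y,\dots,y)=j!\,S_j(y)$. Therefore $\operatorname{rank}T\ge\operatorname{rank}S_j\ge\varepsilon r/(2L)$.

(ii) As a function of one group $y^i$, the matrix $T$ is a homogeneous symbolic matrix of weight at most $R:=2^Lr$. This holds for any values of the other groups. To see it, collect the permutations according to the set $J$ of indices that appear to the left of $i$. The terms with a given $J$ sum to $E_JY^iF_J$, where $E_J$ and $F_J$ do not involve $y^i$. The coefficient of $y^i_e$ is thus $\sum_J E_JA_eF_J$, which has rank at most $2^{j-1}\operatorname{rank}A_e$.

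(iii) By inclusion–exclusion, any vectors $b^1,\dots,b^j$ satisfy
$$T(b^1,\dots,b^j)=\sum_{J\subseteq\{1,\dots,j\}}(-1)^{j-|J|}\,S_j\Big(\sum_{i\in J}b^i\Big).$$

We now choose sequences $\mathbf c^1,\dots,\mathbf c^j$ from $\mathcal C$. Their generic combinations $b^1,\dots,b^j$ will satisfy, for every $i$,
$$\operatorname{rank}T(b^1,\dots,b^i,y^{i+1},\dots,y^j)\ge3^{-i}\,\frac{\varepsilon r}{2L}. \tag{3}$$
For $i=0$, this is (i).

Suppose that (3) holds for $i-1$, and view the matrix as a symbolic matrix in $y^i$ over the field generated by all other indeterminates. By (ii), its weight is at most $R$. Its rank is at least $3^{-L}\varepsilon r/(2L)=\theta R$. Lemma 3.3 therefore gives a sequence $\mathbf c^i$ of length at most $\lceil6/\theta\rceil$ that retains a third of the rank. This proves (3) for $i$.

Let $\mathbf c$ be the concatenation of $\mathbf c^1,\dots,\mathbf c^j$, and consider the identity in (iii). Every argument of $S_j$ on its right-hand side is a linear combination of $\mathbf c$. By Fact 2.3, each of the $2^j$ summands has rank at most $\operatorname{rank}S_j(\widehat{\mathbf c})$. Together with (3) for $i=j$, this gives
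$$\operatorname{rank}S_j(\widehat{\mathbf c})\ge6^{-j}\,\frac{\varepsilon r}{2L}\ge\theta r. \qquad ∎$$

### 5.3 A coefficient bound completes the proof

**Lemma 5.3.** *If a matrix $M(t)=\sum_{i\ge0}t^iM_i$ over $K'[[t]]$ has rank $s$, where $K'$ is a field, then $\operatorname{rank}M_j\le(j+1)s$ for every $j$.*

*Proof.* The ring $K'[[t]]$ is a principal ideal domain, so the column module of $M$ is free of rank $s$. Hence $M=EF$, where $E$ has $s$ columns and both factors are power series. Comparing coefficients gives $M_j=\sum_{i=0}^jE_iF_{j-i}$, and each summand has rank at most $s$. ∎

*Proof of Theorem 4.2.* Take $j$ and $\mathbf c$ from Lemmas 5.1 and 5.2. Applying Lemma 5.3 to $S(t,\widehat{\mathbf c})$ gives
$$\operatorname{rank}S(t,\widehat{\mathbf c})\ge\frac{\theta r}{j+1}\ge\gamma r .$$
By (2), we get $\operatorname{rank}A(b+t\widehat{\mathbf c})\ge\operatorname{rank}A(b)+\gamma r$. The point $b+t\widehat{\mathbf c}$ is a linear combination of the concatenation of $\mathbf a$ and $\mathbf c$. By Fact 2.3, this concatenation has gap at most $g-\gamma r$. ∎

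## 6 Proof of Theorem 1.2: logarithmically many points are needed

The points of $H$ act as commuting diagonal matrices. The construction is a finite form of the familiar fact that commuting operators have almost invariant subspaces, given by polynomials of bounded degree.

Let $H=\{h^1,\dots,h^N\}$. For a variable index $e$ and $0\le j\le N$, let $w_j(e)$ be the row vector of all monomials of degree at most $j$ evaluated at $(h^1_e,\dots,h^N_e)$. This vector is nonzero, because it contains the constant monomial. It has at most $\binom{2N}N\le4^N$ coordinates.

**Lemma 6.1.** *Every set $E$ of at least $(N+1)4^N$ variables contains a nonempty subset $W$ with the following property. There is a symbolic matrix in the variables of $W$ that has coefficient matrices of rank at most one, has rank at least $|W|/5$, and is zero on $H$.*

*Proof.* For $j=N,N-1,\dots,0$, choose a set
$$I_j\subseteq E\setminus(I_{j+1}\cup\dots\cup I_N)$$
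such that the vectors $w_j(e)$ with $e\in I_j$ form a basis for the span of $w_j$ on the indices not yet used. Each $I_j$ has size at most $4^N$, so we never run out of indices and every $I_j$ is nonempty.

We have $|I_0|=1$ and $|I_N|\le4^N$. Hence $|I_{j+1}|\le4|I_j|$ for some $j<N$. Put $W=I_j\cup I_{j+1}$.

Every $e\in I_j$ was unused when $I_{j+1}$ was chosen. So there are scalars $c_{ef}$ with
$$w_{j+1}(e)=\sum_{f\in I_{j+1}}c_{ef}\,w_{j+1}(f). \tag{4}$$
Let $B(x)$ be the matrix whose row indexed by $e\in I_j$ is
$$x_e\,w_j(e)-\sum_{f\in I_{j+1}}c_{ef}\,x_f\,w_j(f).$$
The coefficient matrix of each variable has rank at most one.

The vector $h^i_e\,w_j(e)$ consists of certain coordinates of $w_{j+1}(e)$, whose positions do not depend on $e$. By (4), it follows that $B(h^i)=0$ for every $i$.

On the other hand, set $x_e=1$ on $I_j$ and $x_f=0$ on $I_{j+1}$. The rows become the independent vectors $w_j(e)$, so $\operatorname{rank}B\ge|I_j|\ge|W|/5$. ∎

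*Proof of Theorem 1.2.* Apply Lemma 6.1 repeatedly to the unused variables, until fewer than $(N+1)4^N\le m/2$ of them remain. The direct sum of the resulting matrices is zero on $H$ and has rank at least $m/10$. Each of its coefficient matrices has rank at most one. ∎

This matrix has weight at most $m$. Consequently, for $\varepsilon<1/10$, every set with the guarantee of Theorem 1.1 has at least $(\tfrac12-o(1))\log m$ points.
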